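\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathcal Q}
\def\calP{\mathcal P}
\def\calS{\mathcal S}
\def\p{\mathfrak p}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}
\def\Hess{\operatorname{Hess}}
\def\ri{\mathrm i}
\def\la{\langle}
\def\ra{\rangle}
\def\Wb{\overline W}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Austere Submanifolds of Arbitrary Dimension]{Austere Submanifolds of Arbitrary Dimension: \\ Holomorphic Structure and Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austere submanifolds of Euclidean space are those whose conormal bundles are special Lagrangian. They have been classified only up to dimension three. We prove structure theorems that hold in every dimension $n$. Apart from finitely many finite-dimensional families, every austere $n$-fold, of any codimension, locally carries a holomorphic coordinate compatible with all its shape operators. If it spans at least $6^n$ dimensions, it is a holomorphic family of austere submanifolds of lower dimension, each spanning fewer than $6^n$. We also prove a sharp rank inequality for the second fundamental form, in which equality forces the metric to be K\"ahler, and we construct complete non-K\"ahler Hermitian examples in arbitrarily high codimension.
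\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions and Background}
Let $M^n\subset\R^N$, $n\ge2$, be a connected immersed submanifold with second fundamental form $\II$, and let $|\II_p|$ be the linear space of its shape operators at $p$. A linear space of symmetric operators is {\em austere} if the eigenvalues of each of its elements, counted with multiplicity, are invariant under $\lambda\mapsto-\lambda$. The submanifold is austere if every $|\II_p|$ is. Harvey and Lawson \cite{HL} found this to be the condition for the conormal bundle of $M$ to be special Lagrangian. It implies that $M$ is minimal, hence real analytic, and for $n>2$ it is overdetermined.

The known examples are of two sorts. Some are built from holomorphic data. Chief among these are the minimal isometric immersions of K\"ahler manifolds, whose shape operators anticommute with the complex structure \cite{DG,DR}. We call an austere $M$ {\em real K\"ahler} if its universal cover is K\"ahler. The rank two submanifolds of Dajczer and Florit \cite{DF} and the ruled examples of Dajczer and Vlachos \cite{DV} also fiber over Riemann surfaces. Other examples depend only on constants: Bryant's generalized helicoids \cite{Br}, the austere orbits of \cite{IST}, and the matrix examples of Ge and Zhou \cite{GZ}.

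For $n=3$, Bryant's classification \cite{Br} (see also \cite{DF}) accounts for this division. Bryant also listed the maximal austere subspaces for $n=4$, and Ionel and Ivey \cite{II1,II2} studied the three resulting types A, B, C of austere 4-folds. They related type A to real K\"ahler submanifolds, bounded the codimension in types B and C, excluded maximal type B, and showed that maximal type C is finite-dimensional. For $n\ge5$ there is no classification of austere subspaces, and the structure theorems known to us assume a special form for $\II$, such as rank two or a large ruling; see the survey \cite{GZs}. Our purpose is to show that the division into holomorphic and finite-dimensional geometry persists in all dimensions, with no such assumption.

To say what ``holomorphic'' should mean, let $V$ be a Euclidean space and extend its inner product bilinearly to $V_\C$. An isotropic subspace $W\subset V_\C$ is the $\ri$-eigenspace of an orthogonal complex structure $J$ on $U=(W\oplus\Wb)\cap V$. Let $\Q_W$ be the space of symmetric operators that vanish on $U^\perp$ and anticommute with $J$. We call $W$ {\em admissible} for an austere space $\Q$ if $\Q+\Q_W$ is still austere. A complex function $z$ on $M$ is {\em admissible} if its gradient spans, at each $p$, a line admissible for $|\II_p|$. By Lemma \ref{parity} below, this says that $dz\ne0$ and
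\begin{equation}\label{adm}
\la\nabla z,A^{2i}\nabla z\ra=\la\nabla z,A^{2i+1}\nabla\bar z\ra=0\qquad(i\ge0)
\end{equation}
for all shape operators $A$. Equivalently, for each $A$ the differential $dz$ is complex linear for an orthogonal complex structure anticommuting with $A$, defined on the $A$-invariant subspace generated by $\nabla\operatorname{Re}z$ and $\nabla\operatorname{Im}z$. Holomorphic coordinates on a real K\"ahler submanifold are admissible.

\subsection*{Our Approach}
In \cite{Br,II1} one first normalizes $|\II|$ and then analyzes an exterior differential system for each normal form. Since normal forms are not available, we work with invariants that can be computed without them.

The first is the sequence of prolongations of $|\II|$. Ionel and Ivey bounded the codimension in types B and C by checking that the first prolongation vanishes. We determine all sufficiently high prolongations of an arbitrary maximal austere subspace. These control the higher fundamental forms, by the classical theory in \cite{GH,IL}. (For related foliations of general submanifolds with nonparallel first normal bundle, see \cite{DT}.)

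The second is the characteristic variety of a family of austere submanifolds. We let a deformation of high order interact with its complex conjugate, and find that the resulting obstruction, together with the linearized equations, is exactly \eqref{adm}. Differential algebra \cite{Ko} and the integrability of characteristics \cite{SKK,Ga} allow us to do this without knowing the integrability conditions of the family.

\subsection*{Outline and Summary of Results}
In \S\ref{algebra} we show that every polynomial of degree greater than $n$ in a prolongation of an austere subspace is the real part of a holomorphic polynomial, for an admissible complex structure (Theorem \ref{prolong}).

Section \ref{large} contains the structure theorem. On an open dense set, every austere $n$-fold has a canonical foliation that is locally the fibration by a harmonic submersion to $\C^d$ with admissible components. Its leaves are austere and lie in affine subspaces of dimension less than $6^n$ (Theorem \ref{foliation}). In particular $d>0$ when the effective codimension is large. If the leaves are points, then $M$ is real K\"ahler or is ruled by affine subspaces of dimension at least four (Theorem \ref{hermitian}).

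Section \ref{finite} treats all codimensions at once. For each $n$, the austere $n$-folds that do not carry local admissible functions lie in finitely many finite-dimensional families (Theorem \ref{finiteness}).

In \S\ref{maximal} we prove that $\II(X,T_pM)+\II(Y,T_pM)$ has dimension at most $2n-2$ for all $X,Y$, and that equality at a single point makes $M$ real K\"ahler (Theorem \ref{rank}). Section \ref{examples} gives examples, which show in particular that the ruled alternative in Theorem \ref{hermitian} occurs.

These results are not a complete classification. We do not list the finite-dimensional families, and we do not expect the constant $6^n$ to be optimal.

\section{Austere Subspaces}\label{algebra}
Let $\dim V=n$. We identify $V$ with $V^*$, so that $S^kV_\C$ consists of the homogeneous polynomials of degree $k$. We regard quadratic forms as symmetric operators, with $a^2$ acting by $X\mapsto\la a,X\ra a$. Thus $\Q_W=\{q+\bar q\mid q\in S^2W\}$. The {\em support} of $u\in S^kV_\C$ is the span of its derivatives of order $k-1$. It is the smallest subspace $S$ with $u\in S^kS$. Given an isotropic $W$, we write $Y=U^\perp$, so that $V_\C=W\oplus\Wb\oplus Y_\C$.

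\subsection{Admissible Subspaces}
For a space $\Q$ of symmetric operators and $a,b\in V_\C$, consider the rational functions
$$D(A)=\det(1-A),\qquad G_{ab}(A)=\la a,(1-A)^{-1}b\ra=\sum_{i\ge0}\la a,A^ib\ra$$
of $A\in\Q_\C$. The space $\Q$ is austere if and only if $D$ is even. We will use the identity
\begin{equation}\label{ranktwo}
D(A+sa^2+tb^2)=D(A)\big[(1-sG_{aa})(1-tG_{bb})-st\,G_{ab}^2\big].
\end{equation}

\begin{lemma}\label{parity}
Let $\Q$ be austere. An isotropic $W$ is admissible if and only if $G_{ww'}$ is odd and $G_{w\bar w'}$ is even for all $w,w'\in W$. In that case $\la W,\Q\Wb\ra=0$, the space $\Q_\C\bar w$ is isotropic for each $w\in W$, and the restrictions to $Y$ of the quadratic forms in $\Q$ form an austere space.
\end{lemma}
\begin{proof}
If $W$ is admissible, \eqref{ranktwo} with $a=w$, $b=\bar w$ shows that $G_{ww}$ is odd and $G_{w\bar w}^2$ is even. Since $G_{w\bar w}(0)>0$ for $w\neq0$, the function $G_{w\bar w}$ is itself even. Now polarize.

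Conversely, let $G(A)$ be the compression of $(1-A)^{-1}$ to $U$. The parity conditions say that $G(-A)=JG(A)J^{-1}$. For $B\in\Q_W$ we have $JBJ^{-1}=-B$ and
\begin{equation}\label{schur}
D(A+B)=D(A)\,{\det}_U(1-G(A)B),
\end{equation}
so $D$ is even on $\Q+\Q_W$.

The linear term of $G_{w\bar w'}$ and the quadratic term of $G_{\bar w\bar w}$ give the next two assertions. For the last, take $B\in\Q_W$ invertible on $U$. The leading coefficient in $t$ of $D(A+tB)$ is a nonzero constant times $\det(1-A|_Y)$, and it multiplies an even power of $t$. Hence it is even in $A$.
\end{proof}

The next two lemmas enlarge an admissible subspace.

\begin{lemma}\label{glue}
Let $\Q\supset\Q_W$ be austere, and suppose that $\zeta^2\in\Q_\C$ for some nonzero $\zeta\in Y_\C$. Then $W\oplus\C\zeta$ or $W\oplus\C\bar\zeta$ is admissible.
\end{lemma}
\begin{proof}
Since $\tr\zeta^2=0$, the vector $\zeta$ is null. As $\bar\zeta^2\in\Q_\C$ too, $\C\zeta$ is admissible. By \eqref{ranktwo}, $G_{w\zeta}^2$ is even in $A$. So $G_{w\zeta}$, as a rational function on $W\times\Q_\C$, is either even or odd in $A$. The same holds for $G_{w\bar\zeta}$.

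The derivative of $G_{w\bar\zeta}$ in the direction $\zeta^2$ is $G_{w\zeta}G_{\zeta\bar\zeta}$, and $G_{\zeta\bar\zeta}$ is even and nonzero. The same formula holds with $\zeta$ and $\bar\zeta$ exchanged. Hence $G_{w\zeta}$ and $G_{w\bar\zeta}$ either both vanish or have opposite parities. Replacing $\zeta$ by $\bar\zeta$ if necessary, the first is odd and the second even, and Lemma \ref{parity} applies.
\end{proof}

\begin{lemma}\label{extend}
Let $\Q$ be austere, let $W'$ be isotropic, and put $\calP=\Q_\C\cap S^2W'$. Suppose that $w^2\in\calP$ and $\calP\bar w=W'$ for some nonzero $w\in W'$. Then $W'$ is admissible.
\end{lemma}
\begin{proof}
Define $U$, $J$ and $G(A)$ using $W'$, and let $\Q_1=\{q+\bar q\mid q\in\calP\}$. This space lies in $\Q\cap\Q_{W'}$. Normalize $\la w,\bar w\ra=1$. Then $B_0=w^2+\bar w^2\in\Q_1$ has the simple eigenvalue $1$, with eigenvector $e=(w+\bar w)/\sqrt2$, and $\Q_1e=U$.

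The first variation of this eigenvector in the direction $B$ is $(1-B_0)^{-1}$ applied to the projection of $Be$ on $e^\perp$. So the eigenvectors of nearby elements of $\Q_1$ fill an open subset of the unit sphere of $U$. Choose $B_1,\dots,B_l\in\Q_1$ near $B_0$ whose eigenvectors $e_i$ have squares spanning $S^2U$. For $G\in S^2U$ near the identity, let $\lambda_i(G)$ be the eigenvalue of $GB_i$ near $1$. The differential of $(\lambda_1,\dots,\lambda_l)$ at the identity is $H\mapsto(\lambda_i\la He_i,e_i\ra)_i$, which is injective. Therefore the $\lambda_i$ determine $G$ near the identity.

By \eqref{schur} and the austerity of $\Q$, for small $A\in\Q$ and all $B\in\Q_1$,
$$\det(1-G(A)B)=\det(1+G(-A)B)=\det(1-J^{-1}G(-A)JB).$$
Thus $G(A)$ and $J^{-1}G(-A)J$ give the same values of the $\lambda_i$, and so they are equal. This is the criterion of Lemma \ref{parity}.
\end{proof}

\subsection{Prolongations}
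The prolongation $\Q^{(k-2)}$ consists of those $u\in S^kV$ whose derivatives of order $k-2$ lie in $\Q$. We call these the {\em quadratic derivatives} of $u$. The following fact is standard.

\begin{lemma}\label{square}
If $u\in S^kS$ is nonzero and $k>\dim S\ge1$, then the complex span of the quadratic derivatives of $u$ contains a nonzero square.
\end{lemma}
\begin{proof}
Otherwise the quadrics that annihilate $u$, as differential operators, have no common nontrivial zero. They then include a regular sequence of length $\dim S$, whose quotient ring has Hilbert series $(1+t)^{\dim S}$. So every operator of order $k$ annihilates $u$, and $u=0$.
\end{proof}

\begin{theorem}\label{prolong}
For every austere $\Q\subset S^2V$ there is an admissible $W$ such that
$$\Q^{(k-2)}\subset\{f+\bar f\mid f\in S^kW\}\qquad\text{for all }k>n.$$
If $\Q$ is a maximal austere subspace, equality holds.
\end{theorem}
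\begin{proof}
We may assume that $\Q$ is maximal. Let $W$ be an admissible subspace of largest dimension, possibly zero. Then $\Q_W\subset\Q$, so the right side lies in the left. By Lemma \ref{glue}, $\Q_\C$ contains no nonzero square $\zeta^2$ with $\zeta\in Y_\C$.

Suppose that some $u\in\Q^{(k-2)}$ is not of the stated form. Since $\la W,\Q\Wb\ra=0$, no monomial of $u$ has factors from both $W$ and $\Wb$. After subtracting a term $f+\bar f$, we can write
$$u=p_0+\sum_{j=1}^h(p_j+\bar p_j),\qquad p_j\in S^jW\otimes S^{k-j}Y_\C,$$
with $0\le h<k$ and $p_h\ne0$. If $h=0$, Lemma \ref{square} produces a forbidden square. So $h\ge1$, and $\dim Y\le n-2$.

Choose $w\in W$ with $\partial_{\bar w}^hp_h\ne0$. For $1\le j\le h$ put $u_j=\partial_{\bar w}^ju$. Its support lies in $W\oplus Y_\C$; let $S_j$ be the projection of this support to $Y_\C$. Then
$$S_1\supset S_2\supset\dots\supset S_h\ne0,\qquad u_h\in S^{k-h}S_h.$$
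The support of $u_1$ lies in the isotropic space $\Q_\C\bar w$. As $W$ is isotropic and orthogonal to $Y$, the space $S_1$ is isotropic. Thus $\dim S_1\le n/2-1$.

Suppose that $S_j=S_{j+1}$ for some $j<h$. Put $W'=W\oplus S_j$ and $\calP=\Q_\C\cap S^2W'$. The space $\calP$ contains $S^2W$ and the quadratic derivatives of $u_j$. Applying these to $\bar w$ gives $W$ and $\supp u_{j+1}$ respectively, so $\calP\bar w=W'$. By Lemma \ref{extend}, $W'$ is admissible, contrary to the choice of $W$.

Hence the $S_j$ decrease strictly, and $\dim S_h\le n/2-h<k-h$. Lemma \ref{square}, applied to $u_h$, again produces a forbidden square.
\end{proof}

\section{Austere Submanifolds of Large Codimension}\label{large}

\subsection{Fundamental Forms}
Let $x:M\to\R^N$ be the immersion, and let $O_j(p)$ be the span of the derivatives of $x$ at $p$ of orders $1$ through $j$. Where these spaces have constant dimension, the $j$th fundamental form
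$$F_j(X_1,\dots,X_j)=X_1\cdots X_jx\mod O_{j-1}$$
is a symmetric tensor, and $F_2=\II$. Let $|F_j|$ be the space of its scalar components, and let $K_j=\{X\mid F_j(X,\cdot,\dots,\cdot)=0\}$. We work on the open dense set where the finitely many $O_j$ and $K_j$ that we need have their generic dimensions.

If $\mu$ is a section of $O_{j-1}^\perp$, then $X\mu$ is a section of $O_{j-2}^\perp$, and
\begin{equation}\label{parts}
\la\mu,F_j(X,X_2,\dots,X_j)\ra=-\la X\mu,F_{j-1}(X_2,\dots,X_j)\ra.
\end{equation}
So derivatives of elements of $|F_j|$ lie in $|F_{j-1}|$. It follows that $|F_j|\subset|\II|^{(j-2)}$ and $K_j\subset K_{j+1}$.

Now let $M$ be austere. The space $K_j^\perp\otimes\C$ is spanned by the supports of the elements of $|F_j|$. By Theorem \ref{prolong}, for $j>n$ we therefore have at each point
\begin{equation}\label{split}
K_j^\perp\otimes\C=W\oplus\Wb\quad\text{for some $W$ admissible for }|\II|.
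\end{equation}
In particular $K_j$ has even codimension. Let $k$ be the least integer greater than $n$ with $K_k=K_{k+1}$. Then $k\le n+1+n/2$. We write $K=K_k$, and let $2d$ be its codimension.

Condition \eqref{split} is semialgebraic in $(\II_p,K_p,W)$. A semialgebraic choice of $W$ exists and is analytic on each stratum of a finite stratification \cite{BCR}. So near each point of an open dense subset of $M$ we may take $W$ to be an analytic subbundle.

\subsection{The Canonical Foliation}

\begin{theorem}\label{foliation}
Let $M^n\subset\R^N$ be austere. Each point of an open dense subset of $M$ has a neighborhood with a submersion $z=(z_1,\dots,z_d)$ to $\C^d$ such that $\ker dz=K$ and:
\begin{itemize}
\item[(i)] each fiber of $z$ is an austere submanifold of $\R^N$, and lies in an affine subspace of dimension less than $6^n$;
\item[(ii)] the gradients of the $z_i$ span an admissible subspace at each point;
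\item[(iii)] every holomorphic function of $z$ is harmonic on $M$.
\end{itemize}
In particular, $d\ge1$ unless $M$ lies in an affine subspace of dimension less than $6^n$.
\end{theorem}

\begin{proof}
{\em The leaves.} The bundle $K$ is the kernel of the differential of $p\mapsto O_{k-1}(p)$. So it is integrable, and the leaf $L$ through $p$ lies in $x(p)+O_{k-1}(p)$. This space has dimension less than
$$\binom{n+k-1}{n}\le2^{5n/2}<6^n.$$

Take coordinates $(s,t)$ in which the leaves are given by $s=\text{const}$. The bundle $O_{k-1}^\perp$ is spanned by sections $\mu$ depending only on $s$. For a multi-index $I$ of length $k-1$, the vector $\lambda=\partial_s^I\mu$ is constant along $L$. By \eqref{parts},
$$\la\lambda,X\ra=\pm\la\mu,F_k(X,\partial_s^I)\ra\qquad(X\in TM).$$
So these constant vectors are normal to $L$, and their projections to $TM$ span $K^\perp$. Every normal vector to $L$ is thus a combination of them plus a vector normal to $M$. Consequently the second fundamental forms of $L$ are the restrictions to $K$ of those of $M$. They are austere by \eqref{split} and Lemma \ref{parity}.

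\smallskip
{\em The transverse complex structure.} Let $v,w$ denote sections of $W$, let $a,b,c$ denote sections of $\Wb$, and let $T$ denote a section of $K$. By Lemma \ref{parity}, $\II(W,\Wb)=0$. Hence $F_j(W,\Wb,\dots)=0$ for all $j$. It follows that the restrictions of $F_k$ and $F_{k+1}$ to $W$, and to $\Wb$, have zero kernel.

The Codazzi equation $(\nabla_v\II)(w,a)=(\nabla_w\II)(v,a)$ reads
\begin{equation}\label{codazzi}
\II([v,w],a)+\II(w,\nabla_va)-\II(v,\nabla_wa)=0.
\end{equation}
Since $|F_k|\subset|\II|^{(k-2)}$, this remains true when $\II$ is replaced by $F_k(\cdot,\cdot,Z_3,\dots,Z_k)$. Taking the $Z_i$ in $\Wb$ shows that $[v,w]$ has no component in $\Wb$.

Next, $x$ is annihilated by the second order operator $wa-\nabla_wa$. Because $T\in K_k$, it is also annihilated by an operator of order $k$ with symbol $Ta^{k-1}$. Their commutator annihilates $x$, so $F_{k+1}$ vanishes on its symbol of order $k+1$, which is
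$$[w,T]\,a^k+(k-1)[w,a]\,T\,a^{k-1}+[a,T]\,w\,a^{k-1}.$$
The last two terms contribute nothing, since $T\in K_{k+1}$ and $F_{k+1}(W,\Wb,\dots)=0$. Hence $[w,T]$ has no component in $\Wb$.

Thus $W\oplus K_\C$ is involutive, and so is its conjugate. By the Frobenius theorem on a complexification of $M$, there are functions $z_1,\dots,z_d$ whose differentials span the annihilator of $\Wb\oplus K_\C$. They define a submersion with kernel $K$, and their gradients span $\Wb$. This proves (i) and (ii).

\smallskip
{\em Harmonicity.} Let $\phi_av$ be the $W$-component of $\nabla_va$. It is tensorial. Since $\Wb$ is isotropic, $\la\phi_av,b\ra$ is skew in $a,b$. Taking the $Z_i$ in $W$ in \eqref{codazzi} gives
$$F_k(\phi_av,w,\dots)=F_k(v,\phi_aw,\dots)\quad\text{on }W.$$
Operators with this property commute, by an observation of Harrison \cite{Ha}:
\begin{align*}
F_k(\phi_a\phi_bv,w,Z,\dots)&=F_k(v,\phi_aw,\phi_bZ,\dots)\\
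&=F_k(\phi_b\phi_av,w,Z,\dots).
\end{align*}
So $\la\phi_a\phi_bv,c\ra$ is symmetric in $a,b$ and skew in $a,c$. It must vanish, and therefore
\begin{equation}\label{nilp}
\phi_a\phi_b=0.
\end{equation}

Let $w_i$ be a unitary frame of $W$, and let $f$ be a holomorphic function of $z$. The trace of $\Hess f$ on $K$ vanishes, because $f$ is constant on the leaves and they are minimal. Its trace on $K^\perp$ is $-2\,df(\sum_i\phi_{\bar w_i}w_i)$. But
$$\Big\la\sum_i\phi_{\bar w_i}w_i,a\Big\ra=-\sum_i\la\phi_aw_i,\bar w_i\ra=-\tr\phi_a=0$$
by \eqref{nilp}. This proves (iii). The last assertion follows from (i) and analyticity.
\end{proof}

\subsection{Real K\"ahler Submanifolds}
On a simply connected analytic Riemannian manifold, local and global holonomy agree \cite[Ch.~II, \S10]{KN}. So $M$ is real K\"ahler as soon as some open subset is K\"ahler.

\begin{theorem}\label{hermitian}
If $K=0$, then either $M$ is real K\"ahler, or an open dense subset of $M$ is locally foliated by open subsets of affine subspaces of dimension at least four.
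\end{theorem}
\begin{proof}
Now $TM_\C=W\oplus\Wb$ and $[W,W]\subset W$. For sections $v,w,w'$ of $W$, the expression $\la\nabla_vw,w'\ra$ is symmetric in $v,w$ and skew in $w,w'$, so it vanishes. For any $X$, let $\Omega_Xa$ be the $W$-component of $\nabla_Xa$. Then $\Omega_X=0$ for $X\in\Wb$, and $\Omega_va=\phi_av$. If $\Omega$ vanishes on an open set, that set is K\"ahler.

Otherwise let $E\subset W$ be the span of the images of the $\Omega_v$. On an open dense set it has locally constant rank, at least two because $\Omega_v$ is skew. By \eqref{nilp}, $\Omega_X=0$ for $X\in E\oplus\overline E$. By \eqref{codazzi} and \eqref{nilp},
$$\II(\phi_av,\phi_bw)=\II(v,\phi_a\phi_bw)=0,$$
so $\II$ vanishes on $E\oplus\overline E$.

Let $X$ be a section of $E\oplus\overline E$. Then $\nabla_X$ preserves both $W$ and $\Wb$. The Gauss equation and $\II(W,\Wb)=0$ give $\la R(X,v)a,b\ra=0$. So the $W$-component of $R(X,v)a$ vanishes, which means that
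$$\nabla_X(\Omega_va)=\Omega_v\nabla_Xa+\Omega_{[X,v]}a\in E.$$
Thus the real distribution underlying $E\oplus\overline E$ is autoparallel, and its leaves are totally geodesic in $\R^N$.
\end{proof}

Combining the two theorems gives a converse to the austerity of real K\"ahler submanifolds.

\begin{cor}
An austere $n$-fold that is not real K\"ahler is locally foliated, on an open dense set, by austere submanifolds of positive dimension, each lying in an affine subspace of dimension less than $6^n$.
\end{cor}

\section{Austere Submanifolds of Arbitrary Codimension}\label{finite}
A system of differential equations for a map $u:\R^n\to\R^r$ is of {\em finite type} if it expresses every derivative of some order $\ell$ as a rational function of the derivatives of lower order. Solutions are required to keep the denominators nonzero. A germ of a solution is determined by its $(\ell-1)$-jet, so the solutions form a finite-dimensional family.

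\begin{theorem}\label{finiteness}
For each $n$ there is a finite list of systems of finite type, for maps $\R^n\to\R^r$ with $r=6^n-n$, such that every austere $n$-fold $M$ in every Euclidean space has at least one of the following properties.
\begin{itemize}
\item[(a)] Each point of an open dense subset of $M$ has a neighborhood carrying an admissible function.
\item[(b)] $M$ is congruent to a submanifold of $\R^n\times\R^r$ that, near each point of an open dense subset, is the graph of a solution of a system in the list.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Families of Solutions}
The graph of $u$ has metric $g=1+{}^t(Du)Du$. Its shape operators are $A_\mu=g^{-1}\Hess(\mu\cdot u)$ for $\mu\in\R^r$, where $\Hess$ is now the coordinate Hessian. It is austere when
\begin{equation}\label{pde}
\tr A_\mu^m=0\qquad\text{for all $\mu$ and all odd $m$.}
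\end{equation}
After clearing powers of $\det g$, these equations lie in the ring $\R\{u\}$ of polynomials in the partial derivatives $u_I$.

Let $\p\subset\R\{u\}$ be a prime differential ideal containing them. We recall its standard description \cite[Ch.~III, \S8 and Ch.~IV, \S9]{Ko}. Rank the derivatives compatibly with differentiation and with order. Then $\p$ has a finite characteristic set $P_1,\dots,P_l$. The {\em leader} of $P_i$ is the highest derivative occurring in it. The product $h$ of the initials and separants of the $P_i$ is not in $\p$. Let $q\ge2$ bound the orders of the $P_i$, and call a derivative of order greater than $q$ {\em parametric} if it is not a derivative of a leader. By Rosenfeld's lemma, $(\R\{u\}/\p)[h^{-1}]$ is a polynomial ring in the parametric derivatives, over the subring generated by $h^{-1}$ and the derivatives of order at most $q$. The remaining derivatives are expressed in these, recursively, by differentiating the equations $P_i=0$ and dividing by separants.

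If there are finitely many parametric derivatives, then the zeros of $\p$ with $h\ne0$ satisfy a system of finite type. In general, give $u_I$ the weight $\max(|I|-q,0)$. A derivative of $P_i$ that has order $j>q$ has weight at most $j-q$. By induction on the ranking,
\begin{equation}\label{weight}
\parbox{0.8\textwidth}{each derivative of order $j>q$ is a polynomial of weight at most $j-q$ in the parametric derivatives.}
\end{equation}

Now let $u$ be a real analytic zero of $\p$ with $h(u)\ne0$. Let $L_i$ be the linearization of $P_i$ along $u$. Its principal symbol is a row vector $\sigma_i(x,\xi)$. Put
$$\Xi=\{(x,\xi)\mid\xi\ne0,\ \text{some $\nu\in\C^r\setminus\{0\}$ satisfies }\sigma_i(x,\xi)\nu=0\text{ for all }i\}.$$
Here $\xi$ is complex, and we also allow complex $x$ near the real domain.

Take such a point $x$ as origin. For $j>q$, let $\mathfrak g_j$ be the space of $\C^r$-valued homogeneous polynomials $v$ of degree $j$ with $\sigma_i(0,\partial)v=0$ for all $i$. The parametric derivatives at the origin may be altered at will, keeping the $q$-jet of $u$, and the result is a formal power series zero of $\p$. If only those of order $j$ are altered, the change in the series has order at least $j$, and its term of degree $j$ lies in $\mathfrak g_j$. An element of $\mathfrak g_j$ is determined by its parametric derivatives, so every element arises in this way.

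\subsection{Characteristics}

\begin{prop}\label{charadm}
If $(x,\xi)\in\Xi$ and $x$ is real, then the vector dual to $\xi$ spans an admissible line.
\end{prop}
\begin{proof}
Take $x$ as origin, and use $g(0)$ to identify vectors with covectors. Let $\Delta$ be the constant coefficient Laplacian of $g(0)$, and write $\zeta$ for the linear function $\xi\cdot x$. For every $j>q$, both $\zeta^j\nu$ and $\bar\zeta^j\bar\nu$ lie in $\mathfrak g_j$. Add to the parametric derivatives of order $j$ those of $s\zeta^j\nu+t\bar\zeta^j\bar\nu$. We obtain formal solutions of \eqref{pde} which, modulo $s^2$ and $t^2$, have the form $u+su_1+tu_2+st\,w$, where
$$u_1=\zeta^j\nu+O(|x|^{j+1}),\qquad u_2=\bar\zeta^j\bar\nu+O(|x|^{j+1}).$$
By \eqref{weight}, $w=O(|x|^{2j-q})$.

Write $A=A_\mu(0)$. The term of degree $j-2$ in the coefficient of $s$ in \eqref{pde} gives $(\mu\cdot\nu)\la\xi,A^{m-1}\xi\ra=0$. This is a polynomial identity in $\mu$, so $\la\xi,A^{2i}\xi\ra=0$ for all $\mu$ and all $i\ge0$. In particular $\xi$ is null.

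Put $\gamma_i=\la\xi,A^i\bar\xi\ra$. The coefficient of $st$ in \eqref{pde} is
\begin{equation}\label{second}
\mathcal L_{m,\mu}w+m\,j^2(j-1)^2|\mu\cdot\nu|^2\,C_m\,(\zeta\bar\zeta)^{j-2}=O(|x|^{2j-3}),
\end{equation}
where $C_m=\sum_{a+b=m-2}\gamma_a\gamma_b$. Here $\mathcal L_{m,\mu}$ is the linearization of \eqref{pde} along $u$, a second order operator independent of $j$. The products of $u_1$ and $u_2$ that involve a first derivative have been absorbed on the right.

Let $w_i$ be the homogeneous part of $w$ of degree $i$. Since $C_1=0$, the equations with $m=1$ give
$$\Delta w_i=\sum_{e\ge1}D_ew_{i-e}\qquad(i\le2j-2),$$
where the $D_e$ are differential operators with polynomial coefficients, independent of $j$. If $\Delta^\kappa f=0$, then $\Delta^\kappa$ annihilates the derivatives of $f$, and $\Delta^{\kappa+1}$ annihilates the product of $f$ with any linear function. Only the $q-1$ indices $2j-q\le i\le2j-2$ occur. By induction on $i$, all these $w_i$ are annihilated by a power of $\Delta$ that does not depend on $j$.

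For fixed $m$ and $\mu$, the part of $\mathcal L_{m,\mu}w$ of degree $2j-4$ involves only these $w_i$. So it is annihilated by some $\Delta^\kappa$, with $\kappa$ independent of $j$. On the other hand
$$\Delta(\zeta\bar\zeta)^a=2a^2\gamma_0(\zeta\bar\zeta)^{a-1},\qquad\gamma_0>0.$$
Taking $j\ge\kappa+2$ in \eqref{second}, we conclude that $C_m=0$ when $\mu\cdot\nu\ne0$, and hence for all $\mu$. If $i$ were the least odd index with $\gamma_i\ne0$, then $C_{i+2}=2\gamma_0\gamma_i$ would be nonzero. So $\gamma_i=0$ for all odd $i$, and Lemma \ref{parity} applies.
\end{proof}

\begin{prop}\label{eikonal}
If there are infinitely many parametric derivatives, then the graph of $u$ has property {\rm(a)} of Theorem \ref{finiteness}.
\end{prop}
\begin{proof}
At each $x$ we have $\mathfrak g_j\ne0$ for infinitely many $j$. So the graded module $\C[\xi]^r/(\sigma_1,\dots,\sigma_l)$ has infinite dimension. By the Nullstellensatz, every fiber of $\Xi$ is nonempty.

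Let $\mathcal D$ be the sheaf of holomorphic linear differential operators. We claim that $\Xi$ is the characteristic variety of $\mathcal D^r/\sum\mathcal DL_i$, minus the zero section. It clearly contains that set. Conversely, let $(x,\xi)\in\Xi$, and take $x$ as origin. For large $j$, the equations $L_iu_1=0$ have a formal solution with leading term $(\xi\cdot x)^j\nu$. Any $L\in\sum\mathcal DL_i$ annihilates $u_1$, and the lowest term of $Lu_1$ shows that the principal symbol of $L$ at $(x,\xi)$ annihilates $\nu$. This proves the claim.

The characteristic variety of a coherent $\mathcal D$-module is involutive, meaning that its ideal is closed under the Poisson bracket \cite{SKK,Ga}. Locally some component of $\Xi$ projects onto the base. Over each point outside a proper analytic subset, and so over a dense set of real points, $\Xi$ has a smooth point at which the projection is a submersion. Near such a point $\Xi$ is given by Poisson-commuting equations $\xi_i=H_i(x,\xi_{c+1},\dots,\xi_n)$, $1\le i\le c$. By Jacobi's theorem on such systems, there is a holomorphic function $z$ with $dz\in\Xi$. Its restriction to the real domain is admissible by Proposition \ref{charadm}.
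\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
By Theorem \ref{foliation}, an austere $n$-fold that fails (a) is congruent to one in $\R^n\times\R^r$, and we may arrange that it is a graph near some point. Let $\calS$ be the set of all submanifolds so obtained. An element of $\R\{u\}$ defines a meromorphic function on each $M\in\calS$, which vanishes either identically or on a nowhere dense set. So the elements vanishing on $M$ form a prime differential ideal. Those vanishing on all $M\in\calS$ form a radical differential ideal $\mathfrak a$.

By the Ritt--Raudenbush theorem \cite[Ch.~III, \S4]{Ko}, radical differential ideals of $\R\{u\}$ satisfy the ascending chain condition, and each is a finite irredundant intersection of prime differential ideals. If $\calS$ is nonempty, let $\p$ be one of the components of $\mathfrak a$, and let $h$ be as above. Choose $h'\notin\p$ lying in all the other components. Then $hh'\notin\mathfrak a$, so the set $\calS'$ of those $M\in\calS$ on which $hh'\not\equiv0$ is nonempty. Since $h'\p\subset\mathfrak a$, every member of $\calS'$ is a zero of $\p$.

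These members fail (a). By Proposition \ref{eikonal}, $\p$ has finitely many parametric derivatives. Hence all members of $\calS'$ satisfy one system of finite type, wherever $h\ne0$. Repeat the argument with $\calS\setminus\calS'$, whose ideal contains $hh'$ and so is strictly larger than $\mathfrak a$. By the chain condition, $\calS$ is exhausted after finitely many steps.
\end{proof}

In low dimensions alternative (a) takes a familiar form. Let $\C\xi$ be admissible. By Lemma \ref{parity}, $\la\xi,A\bar\xi\ra=0$, and the $Y_\C$-components of the vectors $A\xi$ span an isotropic subspace. For $n=3$ this subspace is zero, and the Gauss map has rank at most two. For $n=4$ it lies in a null line, and all shape operators anticommute with one complex structure, so $M$ is of type A. Thus Theorem \ref{finiteness} extends to every dimension the finiteness found in \cite{Br} for 3-folds of rank three and in \cite{II1} for maximal type C.

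\section{Second Fundamental Forms of Maximal Rank}\label{maximal}
For $\Q\subset S^2V$, let $\beta:V\times V\to\Q^*$ be the evaluation map, and put
$$\rho(\Q)=\max_{X,Y\in V}\dim\big(\beta(X,V)+\beta(Y,V)\big).$$
When $\Q=|\II_p|$ we may identify $\beta$ with $\II_p$.

\begin{prop}\label{rankalg}
If $\Q$ is austere then $\rho(\Q)\le2n-2$. If equality holds, then $n$ is even and $\Q$ anticommutes with an orthogonal complex structure on $V$.
\end{prop}
\begin{proof}
Assume that $\rho\ge2n-2$. For generic $X,Y$ the spaces $\beta(X,V)$ and $\beta(Y,V)$ share the nonzero vector $\beta(X,Y)$. So $\beta(X,\cdot)$ is generically injective, and $f(X)=\beta(X,X)$ is generically an immersion.

For $t>\|A\|$ the integral
$$\int_Ve^{-t|X|^2+\la AX,X\ra}\,dX=\pi^{n/2}\det(t-A)^{-1/2}$$
is even in $A\in\Q$. It is the Laplace transform of the image of Lebesgue measure under the proper map $X\mapsto(|X|^2,f(X))$. So this measure, and hence its support, is invariant under change of sign in $\Q^*$. In other words, for every $X$ there is an $X'$ with $|X'|=|X|$ and $f(X')=-f(X)$.

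Choose $X'$ semialgebraically, and restrict $X$ to an open set where this choice is analytic and $f$ is an immersion. Differentiating $f(X')=-f(X)$ shows that $f$ is an immersion at $X'$ and that $\beta(X',V)=\beta(X,V)$. Consequently the vectors $\xi=X+\ri X'$ form an open subset $Z_0$, of real dimension $n$, of
$$Z=\{\xi\in V_\C\mid\beta(\xi,\bar\xi)=0\}.$$
On $Z_0$ we have $\operatorname{Re}\la\xi,\xi\ra=0$. Since $Z$ is invariant under complex scalars, $\la\xi,\xi\ra=0$ on $Z_0$.

Let $E_\xi$ be the complex plane spanned by $\xi$ and $\bar\xi$. The space $T_\xi=\beta(E_\xi,V_\C)=\beta(X,V_\C)$ has dimension $n$. For $\xi,\eta\in Z_0$, the intersection $T_\xi\cap T_\eta$ contains $\beta(E_\xi,E_\eta)$, which has dimension at least two. For generic pairs the intersection has dimension $2n-\rho$. Hence $\rho=2n-2$, and by continuity $\beta$ has a two-dimensional kernel on $E_\xi\otimes E_\eta$ for all $\xi,\eta\in Z_0$.

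When $\eta=\xi$ this kernel is spanned by $\xi\otimes\bar\xi$ and $\bar\xi\otimes\xi$, which are simple zeros of the determinant on it. So, after shrinking $Z_0$ to a small connected set, the kernel contains a decomposable element $a\otimes b$ depending continuously on $(\xi,\eta)$ and equal to $\xi\otimes\bar\xi$ on the diagonal. The map $\beta(a,\cdot)$ is not injective, and this happens for only finitely many lines in $E_\xi$. Fixing $\xi$ and varying $\eta$, we get $a\in\C\xi$. Likewise $b\in\C\bar\eta$.

Thus $\beta(\xi,\bar\eta)=0$ for all $\xi,\eta\in Z_0$, and the complex span $W$ of $Z_0$ satisfies $\beta(W,\Wb)=0$. Then $Z_0\subset W\subset Z$, so $Z_0$ is open in $W$. Hence $W$ is isotropic of complex dimension $n/2$, and $\Q\subset\Q_W$.
\end{proof}

\begin{theorem}\label{rank}
On an austere $n$-fold,
$$\dim\big(\II(X,T_pM)+\II(Y,T_pM)\big)\le2n-2$$
for all $X,Y\in T_pM$. If equality holds for one pair at one point, then $M$ is real K\"ahler.
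\end{theorem}
\begin{proof}
The inequality is Proposition \ref{rankalg}, and equality persists on an open set. Shrinking this set, we have an analytic splitting $TM_\C=W\oplus\Wb$ into isotropic subbundles with $\II(W,\Wb)=0$. For generic $v,w\in W$ and $a,b\in\Wb$, the space
$$\big(\II(v,W)+\II(w,W)\big)+\big(\II(a,\Wb)+\II(b,\Wb)\big)$$
has dimension $2n-2$. Each bracket has dimension at most $n-1$. So the two brackets are independent, and the only relation within each is the symmetry of $\II$.

Equation \eqref{codazzi} now shows that $[v,w]$ has no component in $\Wb$, and that $\phi_av$ is a multiple of $v$. Since $\la\phi_av,a\ra=0$ and $\la v,a\ra\ne0$ generically, $\phi=0$. As in the first paragraph of the proof of Theorem \ref{hermitian}, $W$ is parallel.
\end{proof}

Equality is attained by any complex submanifold whose second fundamental form is injective on $S^2W$. For $n=4$, equality means maximal type A in the sense of \cite{II1}.

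\section{Examples}\label{examples}
A generalized helicoid of dimension three with Gauss map of rank three has no admissible line, so alternative (b) of Theorem \ref{finiteness} is needed. The product of a generalized helicoid with the curve $s\mapsto(s,s^2,\dots,s^r)$ in $\C^r$, for large $r$, has $d=1$. Its leaves are the helicoids, so the leaves in Theorem \ref{foliation} need not be flat or K\"ahler. The next construction shows that $K=0$ does not force $M$ to be K\"ahler.

Let $H$ be the irreducible unitary representation of $SU(2)$ of dimension $2r$. It has a weight basis $e_m$, $m=\pm\frac12,\dots,\pm(r-\frac12)$, and mutually adjoint raising and lowering operators $E_\pm$. Let $H_j$ be the complex span of the $e_m$ with $|m|<j$. The translates of $H_1$ form a bundle $\mathcal E$ of real 4-planes in $H$ over $SU(2)/U(1)=\C\cup\{\infty\}$. Put $h(s)=(s,s^2,\dots,s^r)$ and
$$M_r=\{(h(s),f)\mid s\in\C,\ f\in\mathcal E_s\}\subset\C^r\oplus H=\R^{6r}.$$

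\begin{prop}
For $r\ge8$, $M_r$ is a properly embedded austere 6-fold that spans $\R^{6r}$. It has $K=0$, and its shape operators anticommute with an integrable orthogonal complex structure. It is not real K\"ahler.
\end{prop}
\begin{proof}
Proper embeddedness is clear. Acting by $SU(2)$, we may compute at a point $f$ in the fiber $H_1$. This replaces $h$ by another holomorphic curve whose first $r$ derivatives are independent. For $c\in\C$ put $X_c=cE_+-\bar cE_-$. We use the parametrization
$$(c,f')\mapsto\big(h(c),\exp(X_c)(f+f')\big),$$
in which $c$ agrees to second order with a holomorphic coordinate on the base.

On $H_1$, split $X_c=\alpha_c+\beta_c$ into components in $H_1$ and $H_1^\perp$. For $y=ae_{1/2}+be_{-1/2}$,
$$\alpha_cy=\kappa_0(cb\,e_{1/2}-\bar ca\,e_{-1/2}),\qquad\beta_cy=\kappa_1(ca\,e_{3/2}-\bar cb\,e_{-3/2}),$$
with $\kappa_0,\kappa_1>0$. Label tangent vectors by $(c,y)$, where $y=f'+\alpha_cf$. The metric is $(|h'|^2+\kappa_1^2|f|^2)|c|^2+|y|^2$. So $J(c,a,b)=(\ri c,\ri a,-\ri b)$ is orthogonal, and it is globally defined because it commutes with $U(1)$. Modulo $H_1$, the second derivative in the direction $(c,y)$ is
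$$\big(h''c^2,\ (c^2E_+^2+\bar c^2E_-^2)f+2\beta_cy-2\beta_c\alpha_cf\big).$$
Each term changes sign under $J$. Thus the shape operators anticommute with $J$, and $M_r$ is austere.

For $j\le r$, the space $O_j$ is spanned by $H_j$, the complex multiples of $h',\dots,h^{(j-1)}$, and the vectors $\big(h^{(j)}c^j,(c^jE_+^j+(-\bar c)^jE_-^j)f\big)$. So it has constant dimension $6j$, and $M_r$ spans $\R^{6r}$. At $f=0$ and for $2\le j\le r$, the space $|F_j|$ is spanned by the real and imaginary parts of
\begin{equation}\label{forms}
c^j,\qquad c^{j-1}a,\qquad c^{j-1}\bar b.
\end{equation}
Hence $K_7=K_8=0$, and $K=0$.

By \eqref{forms} with $j=2$, only scalars commute with all the shape operators at $f=0$. The same is then true nearby, so $\pm J$ are the only complex structures anticommuting with them there. Theorem \ref{foliation} and analyticity show that $J$ is integrable. A K\"ahler structure would anticommute with the shape operators \cite{DR}, and so would equal $\pm J$. But at $f=0$ the vertical field $\exp(X_c)y$ has covariant derivative $\alpha_cy$ in the direction $c$. Since $\alpha_c$ is nonzero and anticommutes with $J$, the structure $J$ is not parallel.
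\end{proof}

\end{document}
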